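\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\FS}{\mathop{\rm FS}}

\title{Close pairs and deletion thresholds\\for complete sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Geneson's solution to Erd\H{o}s Problem~348:
given $0\le m<n$, there is a nondecreasing integer sequence whose
completeness survives all deletions of $m$ terms and no deletion of $n$
terms precisely when $m\le1$. Complete means that all large integers are
subset sums. The long part of the original proof is a central-interval
theorem for the subset sums of prefixes. We prove it, under a weaker
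hypothesis, in two steps. After the small differences that recur in the
sequence are adjoined as extra terms, it follows from the greedy
algorithm. The extra terms can then be removed one by one, because a
pair of terms $a,a+d$ can do the work of a term $d$.
\end{abstract}

\section{Introduction}

Given a finite or infinite sequence $A$ of integers, we write $\FS(A)$
for the set of sums of its finite subsequences, the empty sum being
zero. Terms are distinguished by their indices, so equal terms are used
and deleted separately. The sequence is \emph{complete} if all
sufficiently large integers lie in $\FS(A)$.

For which $m<n$ can completeness survive the loss of any $m$ terms, yet
never survive the loss of $n$ terms? This question of Graham
\cite[Question~3]{Graham71} reappears in the book of Erd\H{o}s and Graham
\cite[p.~57]{EG} and is Erd\H{o}s Problem~348 \cite{Bloom348}. Examples
with $m=0$ and $m=1$ have long been known, the latter from work of Brown
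\cite{Brown} and Graham \cite{GrahamFib64} on Fibonacci numbers. As
reported in \cite{Geneson}, van Doorn excluded $m\ge2$ in the variant
where every positive integer must be represented. Geneson
\cite[Theorem~1]{Geneson} settled the problem as posed.

\begin{theorem}[Geneson]\label{thm:classification}
Let $0\le m<n$ be integers. The following are equivalent.
\begin{enumerate}
\item Some nondecreasing integer sequence is complete whichever $m$ of
its terms are deleted, and is incomplete whichever $n$ of its terms are
deleted.
\item $m\le1$.
\end{enumerate}
\end{theorem}

We give a simpler, self-contained proof. As in \cite{Geneson}, the key
is a central-interval theorem (Theorem~\ref{thm:central}): if each late
term of a complete sequence is sufficiently far below the sum of the
earlier terms, then a long prefix represents everything up to its total
apart from two end intervals of fixed length. Geneson proves this by a
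descent on families of missing sums. That argument has two kinds of
states, a normalization for repeated values, two transition rules and a
potential function, and it treats bounded sequences separately.

We avoid the descent by temporarily enlarging the sequence. Suppose
that every integer from $T$ on is represented, and adjoin one extra
term $d$ for each positive $d<T$ that occurs infinitely often as a
difference of two terms. For the enlarged sequence, the greedy algorithm
gives the central intervals at once (Lemma~\ref{lem:add}). An extra term
$d$ can then be exchanged for a late pair $a,a+d$ of original terms.
This shortens the central interval by $a$ at each end, and completeness
supplies exactly the integers that were lost (Lemma~\ref{lem:remove}).
Repeated values and bounded sequences need no separate argument in
these two lemmas.

The central-interval theorem, and the plan of using it to delete one
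term at a time, are due to Geneson. The greedy step in
Lemma~\ref{lem:add} adapts his Lemmas~6 and~7, and we follow him in
reducing to positive terms. The use of pairs of terms to imitate their
differences goes back at least to Folkman \cite{Folkman}; see Guo
\cite[Section~5]{Guo} for a recent application to arithmetic
progressions in subset sums. Our contribution is the enlargement and
the exchange that undoes it with no change in $T$. The results of
\cite{Geneson} on exponential sequences are independent of
Theorem~\ref{thm:classification} and are not considered here.

Section~\ref{sec:deletion} states the central-interval theorem and uses
it to rule out $m\ge2$. Section~\ref{sec:examples} checks the examples
for $m\le1$, and Section~\ref{sec:central} contains the new proof of the
central-interval theorem.

\section{The deletion obstruction}\label{sec:deletion}

All intervals below are intervals of integers, and $\sigma(X)$ is the
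sum of a finite multiset $X$. For a nondecreasing sequence
$B=(b_i)_{i\ge1}$ of positive integers and $j\ge0$, put
\[
 B_j=(b_1,\ldots,b_j),\qquad S_j=\sigma(B_j),\qquad
 \delta_j=S_j-b_{j+1}.
\]
Following \cite{Geneson}, we refer to $\delta_j$ as the \emph{slack}.

\begin{theorem}[central-interval]\label{thm:central}
Let $T\ge1$ be an integer, and let $B$ be a nondecreasing sequence of
positive integers with $[T,\infty)\subseteq\FS(B)$. If $\delta_j\ge3T$
for all large $j$, then
\[
 [T,S_N-T]\subseteq\FS(B_N)
\]
for all large $N$.
\end{theorem}

This contains \cite[Theorem~2]{Geneson}, which assumes that
$\delta_j\to\infty$. We postpone the proof to Section~\ref{sec:central}.

The next proposition is a direct form of
\cite[Lemmas~3 and~4 and Proposition~5]{Geneson}. Geneson notes that the
slack estimate in its proof also appears in a partial SciNet report.

\begin{proposition}\label{prop:extension}
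Let $A$ be an unbounded nondecreasing sequence of positive integers that
is complete whenever at most two terms are deleted. Let $D$ be a finite
set of its terms such that $B=A\setminus D$ is complete. Then
$B\setminus\{b_k\}$ is complete for all large $k$.
\end{proposition}

\begin{proof}
Take $T\ge1$ with $[T,\infty)\subseteq\FS(B)$, put $C=\sigma(D)$, and
fix a term $b_i\ge3T+C+1$.

For $j\ge i$, the terms of $D$ and $B_j$ other than $b_i$ have total
$S_j+C-b_i$. When $j$ is large, the integer $S_j+C-b_i+1$ is represented
by the complete sequence $A\setminus\{b_i\}$, and the representation
must use some $b_l$ with $l>j$. Hence
\[
 b_{j+1}\le S_j+C-b_i+1\le S_j-3T.
\]
By Theorem~\ref{thm:central}, there is an $N\ge i$ with
$[T,S_N-T]\subseteq\FS(B_N)$.

Let $k>N$. For every large integer $x$, the complete sequence
$A\setminus\{b_i,b_k\}$ represents $x-T$. Split a representation as
$x-T=f+q$, where $f$ uses terms of $D$ and $B_N$ other than $b_i$, and
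$q$ uses terms $b_l$ with $l>N$ and $l\ne k$. Then
\[
 0\le f\le S_N+C-b_i\le S_N-2T,
\]
so $f+T\in\FS(B_N)$. Thus $x=(f+T)+q$ is represented by
$B\setminus\{b_k\}$.
\end{proof}

\begin{proof}[Necessity of $m\le1$ in Theorem~\ref{thm:classification}]
Suppose that $m\ge2$ and that a nondecreasing integer sequence $A$ is
complete whenever $m$ terms are deleted. Restoring terms preserves
completeness, so $A$ is complete whenever at most two terms are deleted.
We find $n$ terms whose deletion leaves a complete sequence.

If $A$ is bounded, it has a constant tail, and deleting $n$ terms of
that tail gives back $A$ itself. If $A$ is unbounded, only finitely many
of its terms are nonpositive. Let $A^+$ list the absolute values of the
nonzero terms in nondecreasing order. Zeros contribute nothing to
subset sums, and changing a term $-c$ to $c$ shifts the set of subset
sums by $c$. So deleting finitely many terms from $A^+$ leaves a
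complete sequence exactly when deleting the corresponding terms from $A$
does. In particular, Proposition~\ref{prop:extension} applies to $A^+$.
Using it $n$ times, beginning with $D=\varnothing$, gives the required
$n$ terms.
\end{proof}

\section{The binary and Fibonacci examples}\label{sec:examples}

Both examples are classical \cite[p.~57]{EG}, and the verifications are
the standard ones; compare \cite{Brown,GrahamFib64} and
\cite[Section~3]{Geneson}. Since a subsequence of an incomplete sequence
is incomplete, it suffices to treat $n=m+1$.

\begin{proof}[The case $m=0$]
Each nonnegative integer is a sum of distinct powers of two in exactly
one way. Hence $(2^j)_{j\ge0}$ is complete, and deleting $2^j$ loses the
infinitely many integers whose binary expansion uses $2^j$.
\end{proof}

\begin{proof}[The case $m=1$]
Take the Fibonacci sequence $(F_s)_{s\ge1}$, with $F_1=F_2=1$. By
induction, the terms preceding $F_s$ have total $F_{s+1}-1$.

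Delete one term. If it precedes $F_s$, it is at most $F_{s-1}$. So each
surviving term $F_s$ is preceded by surviving terms of total at least
$F_s-1$. If a list represents all of $[0,S]$ and we append a positive
term $c\le S+1$, the new list represents all of $[0,S+c]$. By induction,
the surviving terms represent every nonnegative integer.

Now delete $F_i$ and $F_j$, where $i<j$. For $s\ge j$, a representation
of $F_{s+1}-1$ by surviving terms uses no index above $s$. It must use
$F_s$, because the surviving terms of smaller index have total at most
$F_{s+1}-1-F_i$. For $s=j$ this is impossible. For $s\ge j+2$, removing
$F_s$ leaves a representation of $F_{s-1}-1$. By induction,
$F_{s+1}-1$ is unrepresented for all $s=j,j+2,j+4,\ldots$, so the
surviving sequence is incomplete.
\end{proof}

\section{Central intervals from close pairs}\label{sec:central}

Fix $B$ and $T$ as in Theorem~\ref{thm:central}. Call a finite multiset
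$X$ of positive integers \emph{full} if
$[T,\sigma(X)-T]\subseteq\FS(X)$, and write $\sqcup$ for union with
multiplicities. We use two elementary facts.
\begin{enumerate}
\item[(a)] If $x\in\FS(X)$, then $\sigma(X)-x\in\FS(X)$, by taking the
complementary terms.
\item[(b)] If $X$ is full and $1\le c\le\sigma(X)-2T$, then
$X\sqcup\{c\}$ is full, because $[T,\sigma(X)-T]$ overlaps its translate
by $c$.
\end{enumerate}
A finite set $W$ of positive integers is a \emph{patch} if $W\sqcup B_N$
is full for all large $N$. Our goal is to show that the empty set is a
patch. We start from the finite, possibly empty, set
\[
 V=\{d\in[1,T-1]: b_i+d\text{ is a term of $B$ for infinitely many }i\}.
\]

\subsection{Adjoining the recurring differences}

\begin{lemma}\label{lem:add}
The set $V$ is a patch.
\end{lemma}

\begin{proof}
Choose $J$ so large that
\begin{enumerate}
\item[(i)] every element of $\FS(B)$ below $T$ lies in $\FS(B_J)$;
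\item[(ii)] if $k>i>J$ and $b_k-b_i<T$, then $b_k-b_i\in V\cup\{0\}$.
\end{enumerate}
For (i) there are only finitely many integers to represent. For (ii),
each $d\in[1,T-1]\setminus V$ occurs as $b_k-b_i$ for only finitely many
$i$.

Let $N$ satisfy $S_N\ge2S_J+\sigma(V)$. By (a), it is enough to show
that $V\sqcup B_N$ represents each integer $x$ with
$T\le x\le(S_N+\sigma(V))/2$. Take the least $i\in[0,N]$ such that
\[
 r=x-(b_{i+1}+\cdots+b_N)\ge T;
\]
the index $i=N$ qualifies. We have $S_i=S_N-x+r>S_J$, so $i>J$, and
minimality gives $r-b_i<T$. It remains to represent $r$ by
$V\sqcup B_i$.

Since $r\ge T$, it has a representation by $B$. If this uses no index
above $i$, we are done. Otherwise $r=b_k+f$ with $k>i$ and
$f\in\FS(B)$, and we rewrite this as
\[
 r=b_i+(b_k-b_i)+f.
\]
The last two summands are nonnegative and have sum $r-b_i<T$. Hence
$b_k-b_i\in V\cup\{0\}$ by (ii), and $f\in\FS(B_J)$ by (i). As $J<i$,
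the display represents $r$ by $V\sqcup B_i$.
\end{proof}

\subsection{Exchanging a difference for a pair}

\begin{lemma}\label{lem:remove}
If $W\subseteq V$ is a patch and $d\in W$, then $W\setminus\{d\}$ is a
patch.
\end{lemma}

\begin{proof}
Since $d\in V$, we can choose terms $b_i=a$ and $b_k=a+d$ with $i$ so
large that $W\sqcup B_{i-1}$ is full and $\delta_j\ge3T$ for all
$j\ge i-1$. Also, $B$ is not eventually constant, so it is unbounded.
Let $N$ be the last index with $b_N<a+T$. Then $i<k\le N$, because
$1\le d<T$. Put
\[
 X=W\sqcup\bigl(B_N\setminus\{b_i,b_k\}\bigr),\qquad
 Y=\bigl(W\setminus\{d\}\bigr)\sqcup B_N.
\]
The multiset $X$ arises from $W\sqcup B_{i-1}$ by adjoining terms
smaller than $a+T$, and $a+T\le S_{i-1}-2T$ since $\delta_{i-1}\ge3T$.
So $X$ is full, by repeated use of (b).

We pass from $X$ to $Y$ by replacing the term $d\in W$ with the two
terms $a$ and $a+d$. Thus $\sigma(Y)=\sigma(X)+2a$. Moreover,
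$x\in\FS(X)$ implies $x+a\in\FS(Y)$: if the representation of $x$ uses
the replaced term $d$, use $a+d$ instead, and otherwise add $a$. Since
$X$ is full, we obtain
\[
 [a+T,\ \sigma(Y)-a-T]\subseteq\FS(Y).
\]
Each integer in $[T,a+T-1]$ is represented by $B$, necessarily with
terms smaller than $a+T$, and all such terms belong to $B_N$. Hence $Y$
also represents this interval and, by (a), its reflection
$[\sigma(Y)-a-T+1,\ \sigma(Y)-T]$. Therefore $Y$ is full.

Finally, $b_{j+1}\le S_j-3T$ for all $j\ge N$, so (b) shows that
fullness persists as $b_{N+1},b_{N+2},\ldots$ are adjoined to $Y$ in
turn.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:central}]
Start with the patch $V$ of Lemma~\ref{lem:add}, and remove its elements
one at a time by Lemma~\ref{lem:remove}. We conclude that the empty set
is a patch, which is the assertion of the theorem.
\end{proof}

This also finishes the proof of Theorem~\ref{thm:classification}.

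\section*{Declaration on the use of AI}
The argument and the text of this paper were produced by Claude, an AI
model. The proofs have not been formally verified.

\end{document}
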